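# Global well-posedness and sharp large-time behavior of the non-isentropic particle-fluid flows with rough and large particle data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the three-dimensional compressible Navier–Stokes–Fourier equations coupled to a Vlasov–Fokker–Planck equation by exchange of momentum and energy. The known global theory near equilibrium requires the particle perturbation to be small, to have at least two derivatives, and to have Gaussian tails. We remove all three requirements. The particle perturbation may be arbitrarily large in $L^2_{x,v}$ with weight $\langle v\rangle^k$, $k>7/2$, provided it is small in $H^{-1}_{x,v}$ and the fluid perturbation is small in $B^{3/2}_{2,1}$. The range of $k$ is optimal. For integrable data, with no smallness in $L^1$, we obtain the decay rate $t^{-3/4}$, with a matching lower bound when the perturbation carries mass or momentum. On the torus the decay is exponential.

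## 1. Introduction

This paper concerns a viscous, heat-conducting gas carrying a cloud of particles, described by the system [3, 17, 23]

$$\partial_t n+\operatorname{div}(nu)=0,\tag{1.1}$$

$$n(\partial_tu+u\cdot\nabla u)+\nabla(n\Theta)-\mathcal Au=\mathcal M,\tag{1.2}$$

$$n(\partial_t\Theta+u\cdot\nabla\Theta)+n\Theta\operatorname{div}u-\kappa\Delta\Theta=Q+\mathcal N,\tag{1.3}$$

$$\partial_tF+v\cdot\nabla_xF=L_{u,\Theta}F:=\operatorname{div}_v\big((v-u)F+\Theta\nabla_vF\big).\tag{1.4}$$

The gas has density $n$, velocity $u$ and temperature $\Theta$, and $F(t,x,v)$ is the particle distribution. Here $v\in\mathbb R^3$ and $x\in\Omega$, with $\Omega=\mathbb R^3$ or $\mathbb T^3$. The exchange terms are

$$\mathcal M=\int(v-u)F\,dv,\qquad \mathcal N=\int(|v-u|^2-3\Theta)F\,dv.$$

We take $\mathcal A=\mu\Delta+\mu'\nabla\operatorname{div}$, with $\mu>0$, $\bar\mu:=\mu+\mu'>0$ and $\kappa>0$. As in [17, 18, 23], the gas constant and the specific heat equal one.

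The heating term is $Q=Q_0(\nabla u)+c_0\,u\cdot\Delta u$, where $Q_0$ is any constant quadratic form and $c_0\in\mathbb R$. This includes the conservative system of [23] ($Q=-\mu u\cdot\Delta u$), the perturbation system analyzed there ($Q=0$), and the usual viscous heating of [17, 18].

Our aim is to enlarge the known basin of attraction of the equilibrium $(F,n,u,\Theta)=(M,1,0,1)$, where $M=(2\pi)^{-3/2}e^{-|v|^2/2}$.

We first recall earlier work. Without energy exchange, global solutions near equilibrium were constructed in [5, 9] for incompressible fluids and in [6, 16] for barotropic fluids, and weak solutions in [22]. For the barotropic system, Li and Shou [19] reached the critical spaces of Danchin [7]. They take $(F_0-M)/\sqrt M$ small in $\dot B^{1/2}_{2,1}(L^2_v)$ and prove decay without an additional smallness assumption. For incompressible fluids, local strong solutions with $L^2$ kinetic data appear in [25], which also treats operators with non-Gaussian equilibria.

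With energy exchange, Mu and Wang [23] proved global existence when $(F_0-M)/\sqrt M$ is small in $H^4_{x,v}$ and the fluid perturbation is small in $H^4$. They obtained the rate $(1+t)^{-3/4}$ under smallness in $L^1_x$. Li, Ni and Wu [17] lowered $H^4$ to $H^2$, obtained the decay of derivatives, and raised the question of lower bounds. Li, Ni and Xin [18] made the $H^4$ theory uniform in the viscosity and heat conductivity and passed to the inviscid model. Rarefaction waves are studied in [20]. To our knowledge, [17] has the largest class of data near equilibrium for (1.1)–(1.4).

Compared with [17], we need no derivative of $F_0$, we replace the Gaussian weight by the optimal polynomial weights, and we allow $F_0-M$ to be large. The fluid regularity drops from $H^2$ to $B^{3/2}_{2,1}$, which is critical for the density. We also remove the $L^1$ smallness and prove a lower bound. Our constants depend on $\mu,\mu',\kappa$, so we claim nothing about the limit studied in [18].

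There are three difficulties.

The first is that the density equation needs $\nabla u\in L^1_tL^\infty_x$, while the force $\mathcal M$ is initially only in $L^2$. We use hypoelliptic smoothing, in the spirit of [2, 12], with a bounded multiplier of the kind used in [13]. Half a derivative of $\mathcal M$ then costs the integrable factor $t^{-3/4}$. The remaining room yields a positive power of the time, and this is what permits large particle data. For the Boltzmann equation, large data that are small in a weaker norm were treated by other means in [8].

The second is that the macro-micro energy method of [23] requires Gaussian tails, whereas our data may have an infinite heat flux. Following the idea of Caflisch [4] and of Gualdani, Mischler and Mouhot [10], we split off the tail. Since (1.4) is linear in $F$, the tail solves a homogeneous equation and decays exponentially, whatever its size.

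The third is that the system cannot be differentiated as in [17, 23]. We close the energy estimate in $L^2$ alone, using the dissipative structure found in [23] and a compensating function in the sense of Kawashima [15]. The Besov norm is then controlled by the $L^2$ norm through a discrete analogue of the damping estimates of [21], based on the effective flux of Hoff [14] and Haspot [11].

Section 2 contains the reformulation and the main results. Global existence is proved in Section 3 and decay in Section 4. Section 5 treats the torus.

## 2. Preliminaries and main results

### 2.1. Reformulation

Put $F=M+g$, $n=1+\rho$, $\Theta=1+\theta$ and $z=(u,\theta)$. Define

$$\Lambda g=-v\cdot\nabla_xg+\operatorname{div}_v(vg+\nabla_vg),\qquad G_zg=-ug+\theta\nabla_vg,\qquad \mathbb Az=(\mathcal Au,\kappa\Delta\theta).$$

The system becomes

$$\partial_tg=\Lambda g+\operatorname{div}_vG_z(M+g),\tag{2.1}$$

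$$\partial_t\rho+u\cdot\nabla\rho=-n\operatorname{div}u,\tag{2.2}$$

$$\partial_tz-\mathbb Az=S_1+S_2+S_3,\tag{2.3}$$

with data $(g_0,\rho_0,z_0)$, where

$$\begin{aligned}
S_1&=(n^{-1}-1)\mathbb Az+n^{-1}(0,Q),\\
S_2&=-u\cdot\nabla z-(\nabla\theta+n^{-1}\Theta\nabla\rho,\ \Theta\operatorname{div}u),\\
S_3&=n^{-1}(\mathcal M,\mathcal N).
\end{aligned}$$

The linear parts of $S_2$ and $S_3$ are

$$S_2^{\rm lin}=-(\nabla\theta+\nabla\rho,\operatorname{div}u),\qquad S_3^{\rm lin}=\int(v,|v|^2-3)g\,dv-(u,3\theta).$$

### 2.2. Notations

Fix $k>7/2$ and set $k_0=\frac12(k+\frac72)$. Unless otherwise stated, $C$, $\lambda>0$ and the constants in $\lesssim$ depend only on $k$ and the coefficients of the system. The norm of $L^2_x$ or $L^2_{x,v}$ is $\|\cdot\|$, the $L^2_v$ pairing is $\langle\cdot,\cdot\rangle$, and $\hat w$ is the Fourier transform in $x$.

With $\langle v\rangle=(1+|v|^2)^{1/2}$, set

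$$|g|_l=\|\langle v\rangle^lg\|_{L^2_v},\qquad |f|_\nu^2=\int\big(|\nabla_vf|^2+\langle v\rangle^2|f|^2\big)dv,$$

and let $|\cdot|_*$ be the norm dual to $|\cdot|_\nu$. Their $L^2_x$ norms are $\|\cdot\|_l$, $\|\cdot\|_\nu$ and $\|\cdot\|_*$. The first of these defines the space $L^2_l$. Note that $\int\langle v\rangle^2|g|\,dv\lesssim|g|_{k_0}$.

Let $(\Delta_j)_{j\ge-1}$ be the nonhomogeneous dyadic blocks in $x$. We write $B^s=B^s_{2,1}$, with norm $\sum_j2^{js}\|\Delta_jw\|$. On an interval $[0,T]$, with $\gamma=9/10$, put

$$[w]_s=[w]_{s,T}=\sum_j2^{js}\sup_{0<t<T}\|\Delta_jw(t)\|,\qquad \|z\|_X=[z]_{3/2}+[t^\gamma z]_{5/2},$$

$$|||g|||_l=\sup_{0<t<T}\|g\|_l+\|\nabla_vg\|_{L^2(0,T;L^2_l)},\qquad W=(1-t^3\Delta_x)^{1/2}.$$

We also set

$$y(t)=\|\rho(t)\|_{B^{3/2}}+\|z(t)\|_{B^{3/2}},\qquad Y(t)=y(t)+\|g(t)\|_{k_0}.$$

A *solution on $[0,T]$* is a distributional solution of (2.1)–(2.3) such that $\inf n>0$, $\inf\Theta>0$, and

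$$g\in C([0,T];L^2_k),\qquad(\rho,z)\in C([0,T];B^{3/2}),\qquad |||g|||_k+[\rho]_{3/2}+\|z\|_X<\infty.$$

The fluid equations then hold almost everywhere. A *global solution* is a solution on every $[0,T]$.

**Lemma 2.1** (see [1, Chapter 2 and Theorems 3.14, 3.19]).

(i) *One has $B^{3/2}\hookrightarrow L^\infty\cap W^{1,3}\cap H^1$ and $\|w\|_{B^{1/2}}\lesssim\|w\|^{1/2}\|w\|_{H^1}^{1/2}$.*

(ii) *If $s_1,s_2\le3/2$ and $s_1+s_2>0$, then $[w_1w_2]_{s_1+s_2-3/2}\lesssim[w_1]_{s_1}[w_2]_{s_2}$, and likewise for the $B^s$ norms. In particular, $[n^{-1}-1]_{3/2}\lesssim[\rho]_{3/2}$ when the right side is small.*

(iii) *Let $s\in\{\frac12,\frac32\}$, $u\in L^\infty_tB^{3/2}$ and $V=\int_0^T\|u\|_{B^{5/2}}dt<\infty$. For $\sigma_0\in B^s$ and $S\in L^1_tB^s$, the equation $\partial_t\sigma+u\cdot\nabla\sigma=S$ has a unique solution in $C([0,T];B^s)$ with datum $\sigma_0$, and*

$$[\sigma]_s\le e^{CV}\big(\|\sigma_0\|_{B^s}+\|S\|_{L^1_tB^s}\big).$$

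### 2.3. Coercivity estimates

The operator $\mathcal Lf=M^{-1/2}L_{0,1}(\sqrt Mf)$ satisfies $|\mathcal Lf|_*\lesssim|f|_\nu$ and the classical estimate (see [5, 23])

$$-\langle\mathcal Lh,h\rangle\ge\lambda|h|_\nu^2\qquad\text{if }\langle h,\sqrt M\rangle=0.\tag{2.4}$$

For the polynomial weight $\omega=\langle v\rangle^{2l}$, integration by parts gives

$$\operatorname{Re}\int(L_{0,1}\psi)\bar\psi\,\omega\,dv=-|\nabla_v\psi|_l^2+\int\frac{\Delta\omega+3\omega-v\cdot\nabla\omega}{2\omega}\,|\psi|^2\omega\,dv.$$

The fraction is bounded and tends to $\frac32-l$ at infinity. We can therefore fix $\chi=A\mathbf 1_{\{|v|\le A\}}$, with $A$ large, such that

$$\operatorname{Re}\int(L_{0,1}\psi-\chi\psi)\bar\psi\,\omega\,dv\le-|\nabla_v\psi|_l^2-2|\psi|_l^2,\qquad l\in\{k_0,k\}.\tag{2.5}$$

### 2.4. Decomposition of the particle distribution

We shall write $g=\varphi+\sqrt Mf$, where

$$\partial_t\varphi=\Lambda\varphi-\chi\varphi+\operatorname{div}_vG_z\varphi,\qquad\varphi(0)=g_0,\tag{2.6}$$

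$$\partial_tf+v\cdot\nabla_xf=R+\chi M^{-1/2}\varphi,\qquad f(0)=0,\tag{2.7}$$

and $R=M^{-1/2}L_{u,\Theta}(M+\sqrt Mf)$. Set

$$\zeta=\Big(v,\frac{|v|^2-3}2\Big)\sqrt M,\qquad a=\langle f,\sqrt M\rangle,\qquad b=\langle f,v\sqrt M\rangle,\qquad h=f-a\sqrt M-z\cdot\zeta.$$

The function $h$ collects the three dissipated quantities of [23]: the microscopic part, the relative velocity and the relative temperature. Since $\mathcal L\zeta=-(v,|v|^2-3)\sqrt M$, we have

$$R=\mathcal Lh+R_1,\qquad R_1=\Big(\nabla_v-\frac v2\Big)\cdot\Big(\theta\Big(\nabla_v-\frac v2\Big)f-uf\Big).\tag{2.8}$$

In particular, $\langle R,\sqrt M\rangle=0$ and $|R_1|_*\lesssim|z||f|_\nu$.

Integration by parts gives $\mathcal M=-\int vL_{u,\Theta}F\,dv$ and $\mathcal N=-\frac12\int|v-u|^2L_{u,\Theta}F\,dv$. Applying these identities to $M+\sqrt Mf$, we find

$$(\mathcal M,\mathcal N)=-\langle R,\zeta\rangle+\big(0,u\cdot\langle R,v\sqrt M\rangle\big)+\int(v-u,|v-u|^2-3\Theta)\varphi\,dv.\tag{2.9}$$

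### 2.5. Main results

**Theorem 2.1.** *Let $\Omega=\mathbb R^3$ and $k>7/2$. For all $K,\delta>0$ there is $\varepsilon>0$ with the following property. If $M+g_0\ge0$ and*

$$\|g_0\|_k\le K,\qquad\|g_0\|_{H^{-1}_{x,v}}+\|\rho_0\|_{B^{3/2}}+\|z_0\|_{B^{3/2}}\le\varepsilon,\tag{2.10}$$

*then (2.1)–(2.3) has a unique global solution. It satisfies $F\ge0$, $\sup_ty(t)\le\delta$, and*

$$\sup_{t\ge0}\big(\|g(t)\|_k+y(t)\big)\le C\big(\|g_0\|_k+y(0)\big),\qquad\lim_{t\to\infty}\big(\|g(t)\|_k+y(t)\big)=0.\tag{2.11}$$

*Suppose in addition that*

$$I_0:=\|g_0\|_k+y(0)+\|\langle v\rangle^kg_0\|_{L^2_v(L^1_x)}+\|(\rho_0,z_0)\|_{L^1}<\infty.$$

*Then*

$$\|g(t)\|_k+y(t)\le CI_0e^{CI_0^2}(1+t)^{-3/4}.\tag{2.12}$$

*For $t\ge1$ and $0\le s\le3/2$, with $C'$ depending also on $I_0$,*

$$\|(\rho,z)\|_{\dot H^s}\le C't^{-\frac34-\frac s2},\qquad\|(\rho,z)\|_{L^\infty}\le C't^{-\frac32},\qquad\|\nabla_xg\|_k\le C't^{-\frac54}.\tag{2.13}$$

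*If, moreover, one of the quantities $\iint g_0\,dvdx$, $\int\rho_0\,dx$ and $\int(n_0u_0+\int vg_0\,dv)\,dx$ is nonzero, then*

$$\liminf_{t\to\infty}t^{3/4}\big(\|g(t)\|_k+\|(\rho,z)(t)\|\big)>0.\tag{2.14}$$

**Remark 2.1.** The data of [17, 23] satisfy (2.10), because $\|\sqrt Mf_0\|_k\lesssim\|f_0\|$ and $H^s\hookrightarrow B^{3/2}$ for $s>3/2$. Another admissible particle datum is

$$F_0=M\big(1+\mathbf 1_{\mathcal O}(x)\operatorname{sgn}\sin Nx_1\big),$$

for any bounded open set $\mathcal O$ and $N$ large. It is discontinuous, it vanishes on about half of $\mathcal O$, and $\|g_0\|_k=|\mathcal O|^{1/2}|M|_k$ is as large as we wish. For fixed $K$, smallness of $g_0$ in $L^1_{x,v}$ also suffices, since $\|g_0\|_{H^{-1}}\lesssim\|g_0\|_{L^1}^{1/3}\|g_0\|^{2/3}$.

**Remark 2.2.** The condition $k>7/2$ cannot be relaxed. The function $g_0=\varepsilon\mathbf 1_{\mathcal O}(x)\langle v\rangle^{-5}/\log(2+|v|)$ is small in $L^2_{7/2}$, but its energy exchange $\mathcal N$ is infinite on $\mathcal O$.

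**Theorem 2.2.** *Let $\Omega=\mathbb T^3$ and $k>7/2$. Assume that the model conserves energy, that is, $\int(Q+u\cdot\mathcal Au)\,dx=0$ for all smooth $u$. For every $K>0$ there is $\varepsilon>0$ with the following property. If $M+g_0\ge0$, (2.10) holds, and*

$$\iint g_0=\int\rho_0=0,\qquad\int n_0u_0+\iint vg_0=0,\qquad\int n_0\Big(\theta_0+\frac{|u_0|^2}2\Big)+\iint\frac{|v|^2}2g_0=0,\tag{2.15}$$

*then there is a unique global solution. It satisfies $F\ge0$ and*

$$\|g(t)\|_k+y(t)\le Ce^{-\lambda t}\big(\|g_0\|_k+y(0)\big).$$

## 3. Global existence of solutions in the whole space

We derive the a priori estimates first, and then construct the solution. Throughout, $\delta_*>0$ is a sufficiently small constant, independent of $K$.

### 3.1. A priori estimates

#### 3.1.1. Estimates on short time intervals

In this subsection $T\le1$, and constants are independent of $T$ unless indicated.

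**Lemma 3.1.** *Let $l\ge0$ and $i\in\{0,1\}$. If the right side of (3.1) is finite, the equation $\partial_tg=\Lambda g+\operatorname{div}_vG+S$ with datum $g_0$ has a unique solution in $C([0,T];L^2_l)$, and*

$$|||W^ig|||_l\le C_l\big(\|g_0\|_l+\|W^i(G,S)\|_{L^2(0,T;L^2_l)}\big).\tag{3.1}$$

*Moreover,*

$$\|e^{T\Lambda}g_0\|\le C_T\|g_0\|_{H^{-1}_{x,v}}.\tag{3.2}$$

*Proof.* Let a tilde denote the Fourier transform $(x,v)\to(\xi,\eta)$. It turns $\partial_t-\Lambda$ into

$$\partial_t+(\eta-\xi)\cdot\nabla_\eta+|\eta|^2.$$

Integration along the characteristics $\eta(s)=e^s\eta_0+(1-e^s)\xi$ gives uniqueness. It also shows that Schwartz data and sources produce Schwartz solutions. Since $e^s$ and $1-e^s$ are linearly independent,

$$\int_0^T|\eta(s)|^2ds\ge c_T(|\eta_0|^2+|\xi|^2),$$

which proves (3.2). By density, it remains to prove (3.1) for Schwartz solutions.

The function $\psi=\langle v\rangle^lg$ solves $\partial_t\psi=\Lambda\psi+\operatorname{div}_v(\langle v\rangle^lG)+r$. Here $r$ is a linear combination of $\psi$, $\nabla_v\psi$ and $\langle v\rangle^l(G,S)$, with bounded coefficients depending only on $v$. Let

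$$p(\xi,\eta)=3+\arctan\big(|\xi|^{-4/3}\xi\cdot\eta\big),\qquad p(0,\eta)=3.$$

Then $1\le p\le5$, $|\eta\cdot\nabla_\eta p|\le1$, and

$$\xi\cdot\nabla_\eta p=\frac{|\xi|^{2/3}}{1+|\xi|^{-8/3}(\xi\cdot\eta)^2}\ge|\xi|^{2/3}-|\eta|^2.$$

For $J(t,\xi)=\int p|\tilde\psi|^2d\eta$, the transformed equation gives

$$\partial_tJ+\int\big(\xi\cdot\nabla_\eta p-\eta\cdot\nabla_\eta p-3p+2p|\eta|^2\big)|\tilde\psi|^2d\eta\lesssim|\hat G|_l|\nabla_v\hat\psi|_0+|\hat r|_0|\hat\psi|_0.$$

By Young's inequality,

$$\partial_tJ+\tfrac15|\xi|^{2/3}J+\tfrac12\int|\eta|^2|\tilde\psi|^2d\eta\le CJ+C|(\hat G,\hat S)|_l^2.$$

Multiply by $(1+t|\xi|^{2/3}/15)^{3i}$. This weight is comparable to $(1+t^3|\xi|^2)^i$, and its logarithmic time derivative is at most $|\xi|^{2/3}/5$. Gronwall's inequality and integration in $\xi$ give (3.1). ∎

**Lemma 3.2.** *Let $l\in\{k_0,k\}$ and $\sup_t\|z\|_{B^{3/2}}\le\delta_*$. For $g_0\in L^2_l$, equation (2.1) has a unique solution with $|||g|||_l<\infty$, and $M+g\ge0$ if $M+g_0\ge0$. Moreover,*

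$$|||Wg|||_l\lesssim\|g_0\|_l+\sup_t\|z\|_{B^{3/2}}.\tag{3.3}$$

*The solutions corresponding to $z_1,z_2$ and the same $g_0$ satisfy*

$$|||g_1-g_2|||_l\lesssim(1+\|g_0\|_l)\sup_t\|z_1-z_2\|_{B^{3/2}}.\tag{3.4}$$

*Proof.* By Lemma 2.1(i) and $H^1\hookrightarrow L^6$, functions in $B^{3/2}$ are multipliers of $L^2_x$ and $H^1_x$. Hence

$$\|W^i(wg)\|_l\lesssim\|w\|_{B^{3/2}}\|W^ig\|_l,\qquad\|W^iG_zg\|_{L^2_tL^2_l}\lesssim\sup_t\|z\|_{B^{3/2}}\,|||W^ig|||_l.\tag{3.5}$$

Also $\|WG_zM\|_l\lesssim\|z\|_{H^1}$. Existence, uniqueness and (3.3) follow from (3.1) by contraction.

The difference $g_1-g_2$ has the source $\operatorname{div}_v\big(G_{z_1}(g_1-g_2)+G_{z_1-z_2}(M+g_2)\big)$, which gives (3.4).

Finally, let $F_-=\max(-F,0)$. On $\{F<0\}$ we have $F_-\le|g|$ and $|\nabla_vM|\le|v||g|$. The approximation in Lemma 3.1 therefore allows us to test (1.4) with $-F_-$. This yields $\frac d{dt}\|F_-\|^2\le3\|F_-\|^2$. ∎

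**Lemma 3.3.** *For arbitrary sources $S_1,S_2,S_3$, the solution of (2.3) satisfies*

$$\|z\|_X\lesssim\|z_0\|_{B^{3/2}}+[S_1]_{-1/2}+[t^\gamma S_1]_{1/2}+T^{1/2}[S_2]_{1/2}+T^{1/20}\sup_t\|WS_3\|,\tag{3.6}$$

$$[z]_{3/2}\lesssim\|z_0\|_{B^{3/2}}+[S_1]_{-1/2}+T^{1/4}\sup_t\|S_2+S_3\|.\tag{3.7}$$

*In addition,*

$$[t^\gamma S_3]_{1/2}\lesssim T^{3/20}\sup_t\|WS_3\|.\tag{3.8}$$

*Proof.* For $t\le T$, $j\ge-1$ and $s\in\{0,\gamma\}$, we have $\|e^{t\mathbb A}\Delta_jw\|\lesssim e^{-\lambda4^jt}\|\Delta_jw\|$ and

$$t^\gamma2^je^{-\lambda4^jt}\lesssim1,\qquad t^s\int_0^te^{-\lambda4^j(t-\tau)}\tau^{-s}d\tau\lesssim\min(T,4^{-j}).$$

Duhamel's formula then gives the terms of (3.6) involving $z_0$, $S_1$ and $S_2$. Next,

$$\sum_j2^{js}\min(T,4^{-j})\lesssim T^{1-s/2}\quad(0<s<2),\qquad t^\gamma\|\Delta_jS_3\|\lesssim\min(T^\gamma,2^{-3j/5})\|WS_3\|.$$

The choice $s=3/2$ gives (3.7). The choice $s=\frac52-\frac35=\frac{19}{10}$ completes (3.6). Multiplying the last inequality by $2^{j/2}$ and summing gives (3.8). ∎

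Now let $S_1,S_2,S_3$ be the expressions of Section 2.1, and suppose $r:=[\rho]_{3/2}+[z]_{3/2}\le\delta_*$. Use (3.5) and Lemma 2.1(ii) with the pairs $(\frac32,\pm\frac12)$ and $(\frac12,\frac12)$. This gives

$$[S_1]_{-1/2}+[t^\gamma S_1]_{1/2}\lesssim r\|z\|_X,\qquad[S_2]_{1/2}\lesssim r,\qquad\sup_t\|WS_3\|\lesssim r+|||Wg|||_{k_0}.\tag{3.9}$$

The remainders $S_2-S_2^{\rm lin}$ and $S_3-S_3^{\rm lin}$ obey the same bounds with an extra factor $r$. We shall also use

$$\int_0^T\|z\|_{B^{5/2}}dt\lesssim T^{1/10}\|z\|_X.\tag{3.10}$$

#### 3.1.2. Energy estimates without derivatives

In this subsection $(g,\rho,z)$ is a solution on an interval of any length, with $y(t)\le\delta_*$. We do not assume that $g$ is small.

**Lemma 3.4.** *Problems (2.6)–(2.7) have solutions with $g=\varphi+\sqrt Mf$, $f\in C_tL^2_{x,v}$ and $\|f\|_\nu\in L^2_{\rm loc}$. For $l\in\{k_0,k\}$,*

$$\|\varphi(t)\|_l\le e^{-t}\|g_0\|_l,\qquad|\hat\varphi(t,\xi)|_l\le e^{-t}\big(|\hat g_0(\xi)|_l+C\|g_0\|_l\big).\tag{3.11}$$

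*Proof.* Lemma 3.1 with $G=G_z\varphi$ and $S=-\chi\varphi$ yields $\varphi$ by contraction on time steps of fixed length. By (2.5),

$$\partial_t|\hat\varphi|_l^2+|\nabla_v\hat\varphi|_l^2+3|\hat\varphi|_l^2\lesssim|\widehat{G_z\varphi}|_l^2.$$

Integrate in $\xi$ and use $\|z\|_{L^\infty}\lesssim\delta_*$ to get

$$e^{2t}\|\varphi(t)\|_l^2+\tfrac12\int_0^te^{2\tau}\big(\|\varphi\|_l^2+\|\nabla_v\varphi\|_l^2\big)d\tau\le\|g_0\|_l^2.$$

Since $|\widehat{G_z\varphi}|_l\lesssim\|z\|(\|\varphi\|_l+\|\nabla_v\varphi\|_l)$, the second bound in (3.11) follows too.

For each $\xi$, the equation $\partial_t\hat f+iv\cdot\xi\hat f-\mathcal L\hat f=\hat S$ is a variational parabolic problem in the space normed by $|\cdot|_\nu$. On a unit time interval, (2.4) gives

$$\sup_t\|f\|^2+\int\|f\|_\nu^2dt\lesssim\|f(0)\|^2+\int\|S\|_*^2dt.$$

As $\|R_1\|_*\lesssim\delta_*\|f\|_\nu$, (2.7) is also solvable by contraction. The sum $\varphi+\sqrt Mf$ solves (2.1), so it equals $g$ by Lemma 3.2. ∎

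By (2.9), the vector $U=(f,\rho,z)$ solves

$$\begin{aligned}
\partial_tf+v\cdot\nabla_xf&=R+\Sigma_f,\\
\partial_t\rho+\operatorname{div}u&=-\operatorname{div}(\rho u),\\
\partial_tz-\mathbb Az+(\nabla\rho+\nabla\theta,\operatorname{div}u)&=-\langle R,\zeta\rangle+\operatorname{div}P+P_0+\Sigma_z.
\end{aligned}\tag{3.12}$$

Here $\Sigma_f=\chi M^{-1/2}\varphi$, and $\Sigma_z$ is $n^{-1}$ times the last term of (2.9). Thus $\Sigma=(\Sigma_f,0,\Sigma_z)$ satisfies

$$\|\Sigma\|\lesssim\|\varphi\|_{k_0},\qquad|\hat\Sigma|\lesssim|\hat\varphi|_{k_0}+y\|\varphi\|_{k_0},\tag{3.13}$$

where $|\cdot|$ denotes the norm of $L^2_v\times\mathbb C^5$. The remaining terms are

$$\operatorname{div}P+P_0=S_1+S_2-S_2^{\rm lin}+\frac\rho n\langle R,\zeta\rangle+\frac1n\big(0,u\cdot\langle R,v\sqrt M\rangle\big).$$

To define $P$, write each second-order term as $w\,\partial_i\partial_jz=\partial_i(w\,\partial_jz)-\partial_iw\,\partial_jz$, and use

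$$(1-\Theta/n)\nabla\rho=\nabla(\rho-\Theta\log n)+\log n\,\nabla\theta.$$

Then

$$|P|\lesssim|(\rho,z)|(|\rho|+|\nabla z|),\qquad|P_0|\lesssim\big(|(\rho,z)|+|\nabla(\rho,z)|\big)|\nabla z|+|(\rho,z)||R|_*.\tag{3.14}$$

With $m=|\xi|/\langle\xi\rangle$, define

$$\mathcal D_\xi=|\hat h|_\nu^2+|\xi|^2|\hat z|^2+m^2|\hat U|^2,\qquad\mathcal R_\xi=|\hat R_1|_*^2+|\widehat{\rho u}|^2+|\hat P|^2+\langle\xi\rangle^{-2}|\hat P_0|^2.$$

**Proposition 3.1.** *There is a functional $\mathcal E_\xi\sim|\hat U|^2$ such that, for almost every $\xi$,*

$$\partial_t\mathcal E_\xi+\lambda\mathcal D_\xi\le-2\operatorname{Re}\big(i\xi\cdot\widehat{\rho u}\,\bar{\hat\rho}\big)+C\big(\mathcal R_\xi+|\hat P_0||\hat z|+|\hat\Sigma||\hat U|\big).\tag{3.15}$$

*The integrals $E=\int\mathcal E_\xi\,d\xi$ and $D=\int\mathcal D_\xi\,d\xi$ satisfy*

$$E'+\lambda D\lesssim\|\varphi\|_{k_0}\sqrt E,\qquad\sup_tE+\int D\,dt\lesssim\|(\rho_0,z_0)\|^2+\|g_0\|_{k_0}^2.\tag{3.16}$$

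*Proof.* **Step 1.** Pair the Fourier transform of (3.12) with $\hat U$. The first-order linear terms are skew-symmetric. Because $\langle R,\sqrt M\rangle=0$, the exchange terms add up to

$$\langle\hat R,\hat f-\hat z\cdot\zeta\rangle=\langle\hat R,\hat h\rangle.$$

Hence (2.4) and (2.8) give

$$\begin{aligned}
\tfrac12\partial_t|\hat U|^2+\lambda\big(|\hat h|_\nu^2+|\xi|^2|\hat z|^2\big)\le{}&-\operatorname{Re}\big(i\xi\cdot\widehat{\rho u}\,\bar{\hat\rho}\big)+|\hat R_1|_*|\hat h|_\nu\\
&+(|\xi||\hat P|+|\hat P_0|)|\hat z|+|\hat\Sigma||\hat U|.
\end{aligned}$$

**Step 2.** The moments of $f$ satisfy

$$\partial_ta+\operatorname{div}b=\langle\Sigma_f,\sqrt M\rangle,\qquad\partial_tb+\nabla a+\operatorname{div}\Gamma=\langle R+\Sigma_f,v\sqrt M\rangle,$$

where $\Gamma=\langle f,(v\otimes v-\mathrm{Id})\sqrt M\rangle$. By the definition of $h$, $|\hat b|+|\hat\Gamma|\lesssim|\hat z|+|\hat h|_\nu$. Put

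$$\mathcal E^0_\xi=\langle\xi\rangle^{-2}\operatorname{Re}\big(i\xi\hat a\cdot\bar{\hat b}+i\xi\hat\rho\cdot\bar{\hat u}\big).$$

In $\partial_t\mathcal E^0_\xi$, the terms $\nabla a$ and $\nabla\rho$ of the equations for $b$ and $u$ contribute $-m^2|(\hat a,\hat\rho)|^2$. All other terms are bounded by a constant times

$$m|(\hat a,\hat\rho)|\big(|\hat h|_\nu+|\xi||\hat z|+\mathcal R_\xi^{1/2}\big)+|\hat h|_\nu^2+|\xi|^2|\hat z|^2+\mathcal R_\xi+|\hat\Sigma||\hat U|.$$

Since $|\hat U|\lesssim|\hat h|_\nu+|(\hat a,\hat\rho,\hat z)|$, (3.15) holds for $\mathcal E_\xi=|\hat U|^2+\tau_1\mathcal E_\xi^0$ with $\tau_1$ small.

**Step 3.** Split each of $a,\rho,z$ at frequency one. The low part is $O(\sqrt D)$ in $\dot H^1\hookrightarrow L^6$, and the high part is $O(\sqrt D)$ in $L^2$. As $\|(\rho,z)\|_{L^3\cap L^\infty}\lesssim y$, we obtain

$$\big\||(\rho,z)|\,|(a,\rho,z)|\big\|\lesssim y\sqrt D.$$

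We also have $|R_1|_*\lesssim|z|(|h|_\nu+|a|+|z|)$ and $\|\nabla(\rho,z)\|_{L^2\cap L^3}\lesssim y$. Therefore (3.14) and Hölder's inequality yield

$$\|R_1\|_*+\|\rho u\|+\|P\|+\|P_0\|_{L^1\cap L^{6/5}}\lesssim y\sqrt D,\tag{3.17}$$

$$\big\||R_1|_*\big\|_{L^1}+\|\rho u\|_{L^1}+\|P\|_{L^1}\lesssim y(\sqrt E+\sqrt D).\tag{3.18}$$

Now integrate (3.15) in $\xi$. The first term on the right gives a multiple of $\int\rho^2\operatorname{div}u\,dx=O(yD)$. Since $L^{6/5}\hookrightarrow\dot H^{-1}$, the next two terms are also $O(yD)$. All three are absorbed for $\delta_*$ small. Then (3.13) and (3.11) give (3.16). ∎

For $l\in\{k_0,k\}$, the decomposition gives

$$\|(\rho,z)(t)\|+\|g(t)\|_l\lesssim\sqrt{E(t)}+e^{-t}\|g_0\|_l.\tag{3.19}$$

#### 3.1.3. Damping of the Besov norm

Let $\mathsf H$ be either $\mathrm{Id}$ or $\mathrm{Id}-\Delta_{-1}$. Let $Y^{\mathsf H}$ be the quantity $Y$ computed for $\mathsf H(g,\rho,z)$.

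**Proposition 3.2.** *For each sufficiently small $T_0>0$ there are $q\in(0,1)$ and $\delta_1,C>0$ with the following property. If a solution on $[0,T_0]$ satisfies*

$$Y_*:=[\rho]_{3/2}+\|z\|_X+|||Wg|||_{k_0}\le\delta_1,$$

*then*

$$\sup_{[0,T_0]}Y^{\mathsf H}\le C\big(Y^{\mathsf H}(0)+Y_*^2\big),\qquad Y^{\mathsf H}(T_0)\le qY^{\mathsf H}(0)+C\ell+CY_*^2,\tag{3.20}$$

*where $\ell=\sup_{[0,T_0]}\big(\|\mathsf H(\rho,z)\|+\|\mathsf Hg\|_{k_0}\big)$.*

*Proof.* Put $Z=Y^{\mathsf H}(0)+Y_*^2$. Apply $\mathsf H$ to (2.1)–(2.3), keeping $u\cdot\nabla\mathsf H\rho$ on the left. The commutator is either zero or $u\cdot\nabla\Delta_{-1}\rho-\Delta_{-1}(u\cdot\nabla\rho)$, so it is $O(Y_*^2)$ in $B^{3/2}$. The other nonlinear terms are $O(Y_*^2)$ by (3.5), (3.9) and (3.10). Lemmas 3.1, 2.1(iii) and 3.3 give

$$|||W\mathsf Hg|||_{k_0}\lesssim Z+[\mathsf Hz]_{3/2},\qquad[\mathsf H\rho]_{3/2}\lesssim Z+T_0^{1/10}\|\mathsf Hz\|_X,$$

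$$\|\mathsf Hz\|_X\lesssim Z+T_0^{1/20}\big([\mathsf H(\rho,z)]_{3/2}+|||W\mathsf Hg|||_{k_0}\big).$$

For $T_0$ small, all three left sides are therefore $O(Z)$. This proves the first inequality in (3.20).

Let $\mathcal P=(1-\Delta)^{-1}\operatorname{div}$, so that

$$\mathcal P\mathcal Au=\bar\mu(\mathcal Pu-\operatorname{div}u),\qquad\mathcal P\nabla\rho=(1-\Delta)^{-1}\rho-\rho.$$

In the equation for $\sigma=\mathsf H(\rho-\mathcal Pu/\bar\mu)$, the linear term $\operatorname{div}u$ cancels:

$$\partial_t\sigma+u\cdot\nabla\sigma+\frac\sigma{\bar\mu}=\frac{\mathsf H}{\bar\mu}\Big((1-\Delta)^{-1}\rho+\mathcal P\Big(\nabla\theta+\Big(1-\bar\mu-\frac1{\bar\mu}\Big)u-\int vg\,dv\Big)\Big)+S.$$

Here $S$ collects the nonlinear terms. By (3.8)–(3.10), $\|S\|_{L^1_tB^{3/2}}\lesssim Y_*^2$. The $B^{3/2}$ norm of the linear terms on the right is at most a constant times

$$\|\mathsf H\rho\|+\|\mathsf Hz\|_{B^{3/2}}+\Big\|\int v\,\mathsf Hg\,dv\Big\|_{B^{1/2}}.$$

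For any $\varepsilon_1>0$, interpolation with the $O(Z)$ bounds gives

$$\|\mathsf Hz(t)\|_{B^{3/2}}\le\varepsilon_1t^{-\gamma}Z+C_{\varepsilon_1}\ell,\qquad\Big\|\int v\,\mathsf Hg\,dv\Big\|_{B^{1/2}}\lesssim t^{-3/4}\sqrt{Z\ell},$$

$$\|\sigma-\mathsf H\rho\|_{B^{3/2}}\lesssim\|\mathsf Hu\|_{B^{1/2}}\le\varepsilon_1Z+C_{\varepsilon_1}\ell.$$

Apply Lemma 2.1(iii) to $e^{t/\bar\mu}\sigma$, and use the bound on $\mathsf Hz$ at $t=T_0$. We get

$$Y^{\mathsf H}(T_0)\le e^{CY_*}\big(e^{-T_0/\bar\mu}Y^{\mathsf H}(0)+C\varepsilon_1Z+C_{\varepsilon_1}\ell+CY_*^2\big).$$

It remains to choose $\varepsilon_1$ and $\delta_1$ small. ∎

### 3.2. Global existence

**Theorem 3.1.** *There are $\delta_0,T_0\in(0,1]$ such that, if $g_0\in L^2_k$, $0<T\le T_0$ and*

$$A_0:=y(0)+T^{1/20}\|g_0\|_{k_0}\le\delta_0,$$

*then there is a solution on $[0,T]$ with*

$$[\rho]_{3/2}+\|z\|_X\lesssim A_0,\qquad|||Wg|||_{k_0}\lesssim Y(0).\tag{3.21}$$

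*Moreover, on any time interval, a solution with $\sup_ty\le\delta_0/2$ is the only solution with its initial data.*

*Proof.* **Step 1.** Let $\mathfrak B$ be the set of $z\in C([0,T];B^{3/2})$ with $\|z\|_X\le r_0$, where $r_0$ is small. By Fatou's lemma, $\mathfrak B$ is complete for the distance $[z_1-z_2]_{3/2}$.

Given $z\in\mathfrak B$, solve (2.1) by Lemma 3.2. Solve (2.2) by Lemma 2.1(iii), treating $\rho\operatorname{div}u$ as a small perturbation by (3.10). Then

$$[\rho]_{3/2}\lesssim\|\rho_0\|_{B^{3/2}}+T^{1/10}\|z\|_X.$$

Let $\Phi z$ solve (2.3) with datum $z_0$ and sources computed from $(g,\rho,z)$. By (3.3), (3.6) and (3.9),

$$\|\Phi z\|_X\le C_1A_0+C_1(\delta_0+r_0+T^{1/20})\|z\|_X,$$

with $C_1\ge1$. Take $r_0=2C_1\delta_0$, and take $\delta_0,T_0$ so small that the coefficient of $\|z\|_X$ is at most $1/2$. Then $\Phi$ maps $\mathfrak B$ into itself, and any fixed point satisfies (3.21).

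**Step 2.** For $z_1,z_2\in\mathfrak B$, denote differences by a prime and set $d=[z']_{3/2}$. We have

$$\partial_t\rho'+u_1\cdot\nabla\rho'=-\rho'\operatorname{div}u_1-u'\cdot\nabla\rho_2-n_2\operatorname{div}u'.$$

Lemma 2.1 gives $[\rho']_{1/2,t}\lesssim td$ for all $t\le T$. Summing over the intervals $[2^{-i-1}T,2^{-i}T]$ and using $\gamma<1$, we obtain $[t^{-\gamma}\rho']_{1/2}\lesssim d$.

In the difference of the sources, the terms where the difference falls on $n^{-1}$ add up to $-\rho'J/(n_1n_2)$, where

$$J=\mathbb Az_2+(\mathcal M_2-\Theta_2\nabla\rho_2,\ \mathcal N_2+Q_2).$$

By (3.8) and Step 1, $[t^\gamma J]_{1/2}\lesssim\delta_0$. The time weights cancel in the product, so

$$[\rho'J/(n_1n_2)]_{-1/2}\lesssim\delta_0d.$$

The rest of $S_1'$ is $O(\delta_0d)$ in $[\cdot]_{-1/2}$. The term containing $\nabla\rho'$ is $O(Td)$ in the same norm. By (3.4), all remaining terms of $S_2'+S_3'$ are $O((1+\|g_0\|_{k_0})d)$ in $L^\infty_tL^2_x$. Hence (3.7) gives

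$$[\Phi z_1-\Phi z_2]_{3/2}\lesssim(\delta_0+T_0^{1/4})d.$$

Thus $\Phi$ is a contraction for $\delta_0,T_0$ small.

**Step 3.** For any solution, dominated convergence shows that the $X$ norm of $z$ on $[0,t]$ tends to $\|z_0\|_{B^{3/2}}$ as $t\to0$. If $y(0)\le\delta_0/2$, the solution is therefore the fixed point in $\mathfrak B$ on a short interval. Repeating this argument from the last time at which two solutions agree proves uniqueness. ∎

From now on, $T_0$ is fixed so that both Theorem 3.1 and Proposition 3.2 apply.

*Proof of existence, uniqueness and (2.11) in Theorem 2.1.* We may assume $\delta\le\min(\delta_*,\delta_0/2)$.

**Step 1: small $Y(0)$.** Let $t_j=jT_0$. Suppose $Y(t_i)\le\delta_2$ for all $i\le j$, where $\delta_2$ is a small constant. By Theorem 3.1, the solution extends to $t_{j+1}$ with $y\le\min(\delta_*,\delta_0/2)$, and $Y_*\lesssim Y(t_i)$ on $[t_i,t_{i+1}]$.

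Apply (3.20) with $\mathsf H=\mathrm{Id}$ and absorb the quadratic term. With $q_1=(1+q)/2$, we obtain

$$Y(t_{i+1})\le q_1Y(t_i)+C\sup_{[t_i,t_{i+1}]}\big(\|(\rho,z)\|+\|g\|_{k_0}\big),\qquad\sup_{[t_i,t_{i+1}]}Y\lesssim Y(t_i).\tag{3.22}$$

By (3.16) and (3.19), the first supremum is $O(Y(0))$. Hence $Y(t_{j+1})\le CY(0)$, with $C$ independent of $j$. If $CY(0)\le\delta_2$, the induction continues indefinitely and $\sup_tY\lesssim Y(0)$. Restarting Theorem 3.1 on overlapping intervals shows that the $X$ norm is finite across the times $t_j$.

**Step 2: data satisfying (2.10).** Let $\varepsilon_2>0$ be small. Choose $T_1\le T_0$ with $(1+K)KT_1^{1/20}\le\varepsilon_2$, and require $(1+K)\varepsilon\le\varepsilon_2$. Theorem 3.1 gives a solution on $[0,T_1]$ with $(1+K)\sup_t y\lesssim\varepsilon_2$.

By (3.4) with $z_2=0$,

$$\|g(T_1)-e^{T_1\Lambda}g_0\|_{k_0}\lesssim\varepsilon_2.$$

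By (3.1), (3.2) and Hölder's inequality,

$$\|e^{T_1\Lambda}g_0\|_{k_0}\le(C_{T_1}\varepsilon)^{1-k_0/k}(CK)^{k_0/k}\le\varepsilon_2$$

once $\varepsilon$ is small. Thus $Y(T_1)\lesssim\varepsilon_2$, and Step 1 applies from time $T_1$.

For $\varepsilon_2$ small, we obtain a global solution with $\sup_t y\le\delta$ and $\sup_t Y\lesssim Y(0)$. It satisfies (3.22) with $t_i=T_1+iT_0$. It is unique by Theorem 3.1, and $F\ge0$ by Lemma 3.2. Since $y\le\delta_*$ at all times, Section 3.1.2 applies from $t=0$. Then (3.16) and (3.19) give the bound in (2.11).

**Step 3: convergence.** For $|\xi|\le2$, the first term on the right of (3.15) is at most $\frac\lambda2\mathcal D_\xi+C\mathcal R_\xi$. The other terms are integrable in $(t,\xi)$, by (3.11), (3.13), (3.16) and (3.17). Hence

$$\lim_{r\to0}\ \sup_t\int_{|\xi|\le r}\mathcal E_\xi\,d\xi=0.$$

On the other hand,

$$E\le\int_{|\xi|\le r}\mathcal E_\xi\,d\xi+Cr^{-2}D\qquad(0<r\le1).\tag{3.23}$$

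As $D$ is integrable, $\liminf_{t\to\infty}E=0$. By (3.16), $E'$ is bounded above by a multiple of $e^{-t}$, so $E\to0$. The limit in (2.11) now follows from (3.19) and (3.22). ∎

## 4. Large time behavior

We complete the proof of Theorem 2.1. Assume $I_0<\infty$, and use the decomposition (2.6)–(2.7) started at $t=0$.

*Proof of (2.12).* Set $\alpha=y(\sqrt E+\sqrt D)$ and $\beta=y\sqrt D+I_0e^{-t}$. For $|\xi|\le2$, insert (3.11), (3.13) and the $L^1$ bounds in (3.17)–(3.18) into (3.15). This gives

$$\partial_t\mathcal E_\xi+\lambda\mathcal D_\xi\lesssim\alpha^2+\beta\sqrt{\mathcal E_\xi}.\tag{4.1}$$

Since $\sup_tE+\int_0^\infty D\,dt\lesssim I_0^2$, it follows that

$$\sup_{\tau\le t}\mathcal E_\xi+\int_0^t\mathcal D_\xi\lesssim I_0^2+\int_0^t\alpha^2+\Big(\int_0^t\beta\Big)^2\lesssim\Psi(t):=I_0^2\Big(1+\int_0^ty^2\Big).\tag{4.2}$$

We now use Schonbek's Fourier splitting [24]. By (3.16), (3.23) and (4.2), there is $\lambda_1\in(0,1]$ such that

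$$E'+\lambda_1r^2E\lesssim r^5\Psi+I_0^2e^{-t}\qquad(0<r\le1).$$

Take $\lambda_1r^2=2/(t+t_*)$ with $t_*=2/\lambda_1$, multiply by $(t+t_*)^2$, and integrate. As $\Psi$ is nondecreasing,

$$E(t)\lesssim(1+t)^{-3/2}\Psi(t).$$

By (3.19) and iteration of (3.22), the same bound holds for $\|g(t)\|_k^2+y(t)^2$. Consequently,

$$\Psi'=I_0^2y^2\lesssim I_0^2(1+t)^{-3/2}\Psi.$$

Gronwall's inequality gives $\Psi\le I_0^2e^{CI_0^2}$, which proves (2.12). ∎

In the rest of this section, constants may depend on $I_0$. From (3.16) and the preceding bounds,

$$\int_t^{t+1}D\lesssim(1+t)^{-3/2},\qquad\int_t^{t+1}(\alpha^2+\beta^2)\lesssim(1+t)^{-3}.\tag{4.3}$$

*Proof of (2.13).* For $|\xi|\le2$, (4.1) implies

$$\partial_t\mathcal E_\xi+\lambda|\xi|^2\mathcal E_\xi\lesssim|\xi|^{-2}(\alpha^2+\beta^2).$$

Integrate over $[t/2,t]$ and use (4.2)–(4.3) to get

$$|\hat U(t,\xi)|\lesssim e^{-\lambda|\xi|^2t}+(1+t)^{-3/2}|\xi|^{-2}.$$

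Therefore

$$\|\hat U\|_{L^1(|\xi|\le2)}+\big\||\xi|^{3/2}\hat U\big\|_{L^2(|\xi|\le2)}\lesssim(1+t)^{-3/2}.\tag{4.4}$$

Now let $\mathsf H=\mathrm{Id}-\Delta_{-1}$. Let $E_{\mathsf H}$ and $D_{\mathsf H}$ be the integrals of $\mathcal E_\xi$ and $\mathcal D_\xi$ against the square of its symbol. Then $D_{\mathsf H}\gtrsim E_{\mathsf H}+\|\mathsf Hz\|_{H^1}^2$. Using (3.15), (3.17) and $\|\operatorname{div}(\rho u)\|\lesssim y^2$, we find

$$E_{\mathsf H}'+\lambda E_{\mathsf H}\lesssim y^4+y^2D+e^{-2t}.$$

By (4.3), $E_{\mathsf H}\lesssim(1+t)^{-3}$. Together with (3.11), this gives

$$\|\mathsf H(\rho,z)\|+\|\mathsf Hg\|_k\lesssim(1+t)^{-3/2}.$$

On $[t_i,t_{i+1}]$ we also have $Y_*^2\lesssim(1+t_i)^{-3/2}$. Iterating (3.20) therefore yields $Y^{\mathsf H}(t)\lesssim(1+t)^{-3/2}$. With (4.4), this proves the $L^\infty$ and $\dot H^{3/2}$ bounds. The other values of $s$ follow by interpolation with (2.12).

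Finally, apply (3.1) to $\mathsf Hg$ on $[t-1,t]$, and use (3.3) and (3.5). With suprema over that interval,

$$\|\nabla_x\mathsf Hg(t)\|_k\lesssim\|\mathsf Hg(t-1)\|_k+\sup Y^{\mathsf H}+\sup y\,\big(\|g(t-1)\|_k+\sup y\big)\lesssim t^{-3/2}.$$

By (3.11), and by interpolating (4.4) with the bound on $E$, we have $\|\nabla_x\Delta_{-1}g\|_k\lesssim t^{-5/4}$. ∎

*Proof of (2.14).* Let $\Pi$ be the orthogonal projection of $L^2_v\times\mathbb C^5$ onto

$$\mathcal V=\big\{(a\sqrt M+z\cdot\zeta,\ \rho,\ z):\ a,\rho\in\mathbb C,\ z\in\mathbb C^4\big\}.$$

Then $|(\mathrm{Id}-\Pi)\hat U|\le|\hat h|_\nu$, and $\Pi$ annihilates the exchange term $(R,0,-\langle R,\zeta\rangle)$.

Apply $\Pi$ to the Fourier transform of (3.12). The compression of the first-order part to $\mathcal V$ is skew-symmetric. Also $\|(\rho u,P)\|_{L^1}\lesssim y^2$. Hence, for $|\xi|\le2$,

$$\big|\partial_t|\Pi\hat U|\big|\lesssim|\xi||\hat h|_\nu+|\xi|^2|\hat z|+y^2+\beta.$$

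By (4.2) and (4.3), for $0\le s\le t$,

$$|\Pi\hat U(t,\xi)|\ge|\Pi\hat U(s,\xi)|-C\big(|\xi|\sqrt t+|\xi|^2t+(1+s)^{-1/2}\big).\tag{4.5}$$

The densities $\mathcal C=(\int g\,dv,\ \rho,\ nu+\int vg\,dv)$ satisfy conservation laws with respective fluxes

$$\int vg\,dv,\qquad nu,\qquad nu\otimes u+(n\Theta-1-\mu'\operatorname{div}u)\mathrm{Id}-\mu\nabla u+\int v\otimes v\,g\,dv.$$

By (3.11) and (4.2), the Fourier transforms of these fluxes are bounded for $|\xi|\le2$, uniformly in time. Thus

$$|\hat{\mathcal C}(s,\xi)-\hat{\mathcal C}(0,\xi)|\lesssim|\xi|s.$$

Moreover, $\hat{\mathcal C}(s)=(\hat a,\hat\rho,\hat u+\hat b)(s)+O((1+s)^{-3/2})$. The components of $(\hat a,\hat\rho,\hat u+\hat b)$ are inner products of $\hat U$ with fixed vectors of $\mathcal V$. Combining these facts with (4.5), we obtain

$$|\Pi\hat U(t,\xi)|\ge\lambda|\hat{\mathcal C}(0,\xi)|-C\big(|\xi|s+|\xi|\sqrt t+|\xi|^2t+(1+s)^{-1/2}\big).$$

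The function $\hat{\mathcal C}(0,\cdot)$ is continuous, and by hypothesis it does not vanish at $\xi=0$. Fix $s$ large and then $c>0$ small. For all large $t$, $|\Pi\hat U(t,\xi)|$ is bounded below by a fixed positive constant on $|\xi|\le ct^{-1/2}$. Hence $\liminf_{t\to\infty}t^{3/4}\|\Pi U(t)\|>0$.

Finally, $\Pi U$ involves only moments of $\sqrt Mf=g-\varphi$ of order at most two. So

$$\|\Pi U\|\lesssim\|(\rho,z)\|+\|g\|_k+e^{-t}.$$

This proves (2.14) and completes the proof of Theorem 2.1. ∎

## 5. The periodic case

*Proof of Theorem 2.2.* The four quantities in (2.15) are conserved. To see this, test (1.4) with $(1,v,|v|^2/2)$ times a smooth cutoff in $v$. The transport term vanishes after integration in $x$, and the cutoff can be removed because $k>7/2$. The resulting exchange terms cancel those of the fluid equations. In the energy balance, the viscous terms cancel by the assumption on $Q$.

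Section 3.1 and Theorem 3.1 carry over with Fourier series, except for Step 3 of Proposition 3.1, which used $\dot H^1\hookrightarrow L^6$. With $H^1\hookrightarrow L^6$ instead, (3.17) holds with $D+E$ in place of $D$. As long as $y\le\delta_*$, we obtain

$$E'+\lambda D\lesssim y(D+E)+\|\varphi\|_{k_0}\sqrt E.\tag{5.1}$$

The dissipation $D$ controls $h$ and all nonzero modes of $U$. For the zero mode, insert $g=\varphi+\sqrt M(a\sqrt M+z\cdot\zeta+h)$ into the conservation laws. At $\xi=0$ they give

$$\hat\rho=0,\qquad|\hat a|+|2\hat u|+\big|\tfrac52\hat\theta+\tfrac32\hat a\big|\lesssim\sqrt D+y\sqrt E+\|\varphi\|_{k_0}.$$

Hence $E\lesssim D+\|\varphi\|_{k_0}^2$ for $\delta_*$ small, and (5.1) becomes

$$E'+\lambda E\lesssim\|\varphi\|_{k_0}^2\le e^{-2t}\|g_0\|_{k_0}^2.$$

Therefore

$$E(t)\lesssim e^{-\lambda t}\big(\|(\rho_0,z_0)\|^2+\|g_0\|_{k_0}^2\big).\tag{5.2}$$

Since (2.15) persists in time, (5.2) can replace (3.16) in Steps 1 and 2 of the proof of Theorem 2.1. This yields the unique global solution, with $F\ge0$. Applying (5.2) from $t=0$, and then (3.19) and (3.22), gives the exponential decay. ∎
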